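\documentclass{amsart}
\usepackage{amssymb,mathtools,enumitem}

\newcommand{\C}{\mathbb C}
\newcommand{\D}{\mathbb D}
\newcommand{\Cr}{\mathcal C}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\diam}{diam}
\DeclareMathOperator{\area}{area}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\begin{document}

\title{Rational maps and expanding conformal metrics}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Geyer asked which rational maps are expanding with respect to a singular conformal metric that is topologically, or H\"older, equivalent to the spherical metric. We prove that these are exactly the topological Collet--Eckmann maps. The metric can be chosen quasisymmetrically equivalent to the spherical one, with an expansion rate arbitrarily close to the bound imposed by the repelling cycles. We also determine when its density can be chosen continuous, and we characterize semi-hyperbolic maps by an explicit extension of the orbifold metric.
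\end{abstract}

\maketitle

\section{Introduction}

The purpose of this paper is to determine which rational maps become uniformly expanding after a conformal change of the spherical metric, when the new metric may have infinitely many singularities. We begin with the definitions.

Throughout, $f\colon\widehat\C\to\widehat\C$ is a rational map of degree at least $2$ with Julia set $J$. Distances $|x-y|$, balls, lengths, areas, and norms of derivatives $|f'(z)|$ refer to the spherical metric of curvature $1$. We denote by $\Cr$ the set of critical points of $f$ that lie in $J$, and we set
\[
P(c)=\overline{\{f^j(c):j\geq1\}},\qquad P=\bigcup_{c\in\Cr}P(c).
\]
A compact forward invariant subset of $J$ is either equal to $J$ or nowhere dense in $J$; see \cite[Corollary 14.2]{Mi}. Thus $P\neq J$ if and only if no critical orbit is a dense subset of $J$.

A \textit{conformal metric} is a lower semicontinuous function $\rho\colon\widehat\C\to(0,\infty]$ that is finite on a dense subset of $J$. The distance $d_\rho(x,y)$ is the infimum of $\int\rho\,ds$ over piecewise smooth curves from $x$ to $y$. We say that $f$ is \textit{expanding with respect to $\rho$}, with \textit{rate} $\lambda>1$, if there is $C>0$ such that
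\begin{equation}\label{eq:exp}
\rho(z)\leq C\lambda^{-n}|(f^n)'(z)|\,\rho(f^n(z))
\end{equation}
for all $n\geq1$ and all $z\in J$ with $\rho(f^n(z))<\infty$.

A \textit{pullback of order $n$} of a region $B$ is a component of $f^{-n}(B)$. The map $f$ is \textit{topological Collet--Eckmann} (TCE) if there are $r,D,a>0$ with the following property. For each $x\in J$, the set of $n$ such that $f^n$ has degree at most $D$ on the pullback of $B(f^n(x),r)$ containing $x$ has lower density at least $a$. Collet--Eckmann maps have this property \cite{PR}. Finally, we set
\[
\lambda(f)=\inf\bigl\{|(f^m)'(z)|^{1/m}: z \text{ is a repelling periodic point of period } m\bigr\}.
\]

The notation $a\lesssim b$ means $a\leq Cb$, where $C$ does not depend on the points, radii and iterates involved, and $a\simeq b$ means $a\lesssim b\lesssim a$. Our main result is the following.

\begin{theorem}\label{thm:main}
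A rational map $f$ is expanding with respect to some conformal metric if and only if it is TCE, and the rate is never larger than $\lambda(f)$.

If $f$ is TCE, then for each $\lambda\in(1,\lambda(f))$ there are a conformal metric $\rho\geq1$, finite and continuous on $\widehat\C\setminus P$, and constants $p>2$, $\gamma\in(0,1)$, such that:
\begin{enumerate}[label=\textup{(\alph*)}]
\item $|f'(z)|\,\rho(f(z))\geq\lambda\rho(z)$ for all $z$ in a neighborhood of $J$ with $\rho(f(z))<\infty$.
\item $\rho^p$ is an $A_1$ weight. That is, for all balls $B\subset\widehat\C$,
\[
\frac1{\area B}\int_B\rho^p\lesssim\inf_B\rho^p.
\]
\item $d_\rho$ is H\"older and quasisymmetrically equivalent to the spherical metric. Namely, for distinct $x,y,z\in\widehat\C$ and $\tau=|x-y|/|x-z|$,
\[
|x-y|\leq d_\rho(x,y)\lesssim|x-y|^\gamma,\qquad
\frac{d_\rho(x,y)}{d_\rho(x,z)}\lesssim\max\{\tau,\tau^\gamma\}.
\]
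\end{enumerate}
\end{theorem}

Inequality \eqref{eq:exp} forces $\rho$ to be infinite at each point $f^j(c)$, $c\in\Cr$, $j\geq1$. These points may be dense in $J$, which is why we allow semicontinuous densities. For continuous densities this is the only additional obstruction.

\begin{corollary}\label{cor}
A rational map $f$ is expanding with respect to a continuous conformal metric $\rho\colon\widehat\C\to(0,\infty]$ if and only if $f$ is TCE and $P\neq J$. In that case $\rho$ can be chosen so that $d_\rho$ is H\"older equivalent to the spherical metric.
\end{corollary}

The problem goes back to the classical description of hyperbolic and sub-hyperbolic maps. A rational map is hyperbolic if and only if it is expanding with respect to $\rho\equiv1$. For finitely many singularities one has the following result of Douady and Hubbard, whose proof uses the orbifold metric.

\begin{theorem}[{\cite{DH}, \cite[\S19]{Mi}}]\label{thm:DH}
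A rational map is sub-hyperbolic if and only if it is expanding with respect to a conformal metric that is finite and continuous except at finitely many points $a_k$, near which it is $O(|z-a_k|^{-\beta})$ for some $\beta<1$.
\end{theorem}

The map $f$ is \textit{semi-hyperbolic} if it has no parabolic cycles and $c\notin P(c)$ for every $c\in\Cr$. By Ma\~n\'e's theorem \cite[Theorem II]{Ma} and the compactness of $J$, the degree bound in the definition of TCE then holds for all $n$. Carleson, Jones and Yoccoz \cite[p.~9, Remark 2]{CJY} asserted without proof that semi-hyperbolic polynomials have expanding metrics. Carette \cite{Ca} proved the expansion in the quadratic case. The strongest result that we know of is due to Geyer.

\begin{theorem}[{\cite[Theorem 13]{Ge}}]\label{thm:Geyer}
If $f(z)=z^d+c$ is semi-hyperbolic and not hyperbolic, then $f$ is expanding with respect to the Euclidean density $1+\dist(z,P)^{-1+1/d}$. The associated distance is H\"older equivalent to the Euclidean one.
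\end{theorem}

In \cite[Section 1.2]{Ge}, Geyer asked which rational maps admit expanding metrics that are topologically, or H\"older, equivalent to the spherical metric. He noted that the answer was unknown even for quadratic polynomials, and he singled out semi-hyperbolic rational maps and Collet--Eckmann polynomials as open cases. His definition requires $\rho$ to be continuous, and he remarked that it might have to be modified to allow singularities on all of $J$.

Corollary \ref{cor} answers the question with his definition, and Theorem \ref{thm:main} answers it with the modified one. Our proofs of necessity use only the values of $\rho$ on $J$, so they also apply to metrics defined only near $J$. By \cite{PRS}, a quadratic polynomial is TCE if and only if it is hyperbolic or Collet--Eckmann. For smooth interval maps, a related characterization by H\"older conjugacy to a piecewise affine expanding map is due to Rivera-Letelier \cite{RL}.

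Geyer pointed out that his argument meets a difficulty when one critical orbit accumulates at another critical point. In fact, no single power of $\dist(z,P)$ can then be expanding (Remark \ref{rem}). For example, $f(z)=1-2/z^2$ has critical points $0$ and $\infty$, with $0\mapsto\infty\mapsto1\mapsto-1\mapsto-1$. Its orbifold metric has a singularity of order $1/2$ at $\infty$ and singularities of order $3/4$ at $\pm1$. One therefore has to use several sets.

A set $Q\subset J$ is \textit{porous in $J$} if every ball $B(x,r)$ with $x\in J$, $r\leq1$, contains a point $y\in J$ with $\dist(y,Q)\gtrsim r$. We call a conformal metric \textit{admissible} if
\begin{equation}\label{eq:adm}
\rho(z)\simeq\prod_{k=1}^m\dist(z,Q_k)^{-\gamma_k},\qquad \gamma_k>0,\quad\sum_{k=1}^m\gamma_k<1,
\end{equation}
where $m\geq0$ and $Q_1,\dots,Q_m\subset J$ are non-empty compact sets whose union is porous in $J$. We obtain the following counterpart of Theorem \ref{thm:DH}.

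\begin{theorem}\label{thm:semi}
A rational map is semi-hyperbolic if and only if it is expanding with respect to an admissible metric.
\end{theorem}

The sets $Q_k$ and the exponents $\gamma_k$ are explicit. For $z^d+c$ the resulting metric is comparable to that of Theorem \ref{thm:Geyer}. We make no claim about $d_\rho$ for this particular metric; continuous H\"older equivalent metrics for semi-hyperbolic maps are provided by Corollary \ref{cor}.

The proofs rest on the exponential shrinking of pullbacks, established by Przytycki, Rivera-Letelier and Smirnov \cite{PRS}. In Section \ref{sec:elevator} we derive from it distortion estimates for pullbacks of a ball of radius $r$, valid up to order comparable to $\log(1/r)$. Section \ref{sec:adm} contains the proof of Theorem \ref{thm:semi}. In Section \ref{sec:metric} we measure a ball by the weighted diameter of its largest pullback. Pullbacks of higher order are too small to affect this quantity, so it scales regularly even when critical points are recurrent. We use it to prescribe the singularity of $\rho$ at each point $f^j(c)$, and we prove Theorem \ref{thm:main} and Corollary \ref{cor}.

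\section{Conformal elevator for topological Collet--Eckmann maps}\label{sec:elevator}

The goal of this section is Lemma \ref{lem:elevator}. We will use the following result.

\begin{theorem}[{\cite[Main Theorem]{PRS}}]\label{thm:PRS}
A rational map $f$ is TCE if and only if $\lambda(f)>1$. In that case, for each $\mu\in(1,\lambda(f))$ there are $r_0,C>0$ such that every pullback of order $n\geq0$ of a ball $B(x,r_0)$, $x\in J$, has diameter at most $C\mu^{-n}$.
\end{theorem}

Let $f$ be TCE and fix $\mu\in(1,\lambda(f))$. Set $L=\max|f'|$ and $\alpha=\log\mu/\log L$. Since $\lambda(f)\leq L$, we have $0<\alpha<1$.

If $\dist(f^n(z),J)<r_0$, then $\dist(z,J)\leq C\mu^{-n}$. Hence every orbit in the Fatou set stays at a positive distance from $J$. In particular, $f$ has no parabolic cycles. Also, the set $E$ consisting of the critical points outside $J$ and their forward orbits has positive distance from $J$.

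For $\delta>0$ we write $N=\{x:\dist(x,J)<\delta\}$.

\begin{lemma}\label{lem:elevator}
If $\delta\in(0,1/4)$ is sufficiently small, then $\dist(E,J)>4\delta$ and the following hold for all $x\in N$.
\begin{enumerate}[label=\textup{(\alph*)}]
\item If $r\leq2\delta$, then every pullback $W$ of order $n$ of $B(x,r)$ is simply connected and disjoint from $E$. Moreover, $\diam W\leq1$ and
\[
\diam W\lesssim\mu^{-n}r^\alpha,
\]
with a constant independent of $\delta$.
\item For each $A>0$ there is $D=D(A)$ such that, if $r\leq\delta$ and $n\leq A\log(1/r)$, then $f^n$ has degree at most $D$ on every pullback of order $n$ of $B(x,2r)$.
\item Let $f^n(w)=x$, and denote by $V_t$ the pullback of order $n$ of $B(x,t)$ that contains $w$. Suppose that $r\leq\delta$ and that $f^n$ has degree at most $D$ on $V_{2r}$. Then there is $K=K(D)$ such that, for $0<t\leq r$,
\[
B\Bigl(w,\frac{t}{Kr}\diam V_r\Bigr)\subset V_t
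\quad\text{and}\quad
\diam V_t\leq K\Bigl(\frac tr\Bigr)^{1/D}\diam V_r.
\]
\end{enumerate}
\end{lemma}

Part (c) is a form of the conformal elevator. Compare \cite[Lemma 4.1]{BLM} and Ntalampekos \cite[Lemma 2.1]{Nt}; we follow the latter in reducing the estimates to Blaschke products. Diameter estimates that separate the orders $n$ at a multiple of $\log(1/r)$ appear in \cite[Section 3]{PRL}. We prove the precise statements that we need.

Koebe's theorem will be used in the following form. There is an absolute constant $\kappa\in(0,1)$ such that, if $g$ is univalent on $B(z,t)$, $t\leq1$, and its image has diameter at most $1$, then
\begin{equation}\label{eq:Koebe}
\begin{gathered}
|g(u)-g(z)|\simeq|g'(z)|\,|u-z|\quad\text{for }u\in B(z,t/2),\\
B\bigl(g(z),\kappa|g'(z)|t\bigr)\subset g(B(z,t/2)).
\end{gathered}
\end{equation}
In particular, $\kappa|g'(z)|t\leq1$. We also need a lemma of Przytycki.

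\begin{lemma}[\cite{Pr}]\label{lem:Prz}
For $c\in\Cr$ and $m\geq1$ we have $|f^m(c)-c|\gtrsim L^{-m}$.
\end{lemma}

\begin{proof}
Choose $K_0\geq1$ with $|f(u)-f(c)|\leq K_0|u-c|^2$ for all $u$. The number $\varepsilon=|f^m(c)-c|$ is positive, since $c\in J$. For $u\in B(c,2\varepsilon)$ we have $|f^m(u)-c|\leq\varepsilon+4K_0L^{m-1}\varepsilon^2$. If $4K_0L^{m-1}\varepsilon<1$, then $\varepsilon<1/4$ and $f^m$ maps $B(c,2\varepsilon)$ into itself. By Montel's theorem this contradicts $c\in J$.
\end{proof}

\begin{proof}[Proof of Lemma \ref{lem:elevator}]
We start with (a). Suppose first that $x\in J$ and $r\leq r_0$, and let $k\geq0$ be the largest integer with $L^kr\leq r_0$. Then $f^k(B(x,r))\subset B(f^k(x),r_0)$, so $W$ lies in a pullback of order $n+k$ of the latter ball. Therefore
\begin{equation}\label{eq:holder}
\diam W\lesssim\mu^{-n}L^{-\alpha k}\lesssim\mu^{-n}r^\alpha.
\end{equation}

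Now let $x\in N$ and $r\leq2\delta$, where $6\delta<\min\{r_0,\dist(E,J)\}$. The ball $B(x,r)$ lies in a ball of radius $3\delta$ centered on $J$. By \eqref{eq:holder}, $W$ lies in a set that meets $J$ and has diameter $O(\delta^\alpha)$. So, for small $\delta$, the set $W$ misses $E$, has diameter at most $1$, and lies in a ball containing at most one critical value of $f$. Over such a ball, each branch of $f$ is conformally equivalent to a map $\zeta\mapsto\zeta^\ell$ of $\D$. Under these maps, pullbacks of simply connected regions are simply connected. By induction on $n$, $W$ is simply connected.

Let $d=\dist(x,J)$. If $r\geq d/2$, then $B(x,r)$ lies in a ball of radius $3r$ centered on $J$, and \eqref{eq:holder} gives the diameter bound. If $r<d/2$, note that $B(x,d)$ misses $J\cup E$, so it contains no critical value of $f^n$. The previous case and \eqref{eq:Koebe} give
\[
\diam W\lesssim(r/d)\mu^{-n}d^\alpha\leq\mu^{-n}r^\alpha.
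\]

Next we prove (b). Let $W$ be a pullback of order $n$ of $B(x,2r)$, and set $W_i=f^{n-i}(W)$. By (a), the map $f\colon W_i\to W_{i-1}$ is univalent unless $W_i$ meets $\Cr$. It suffices to bound the number of indices $i$ for which this happens. If $c\in\Cr\cap W_i\cap W_j$ with $i<j$, then $c$ and $f^{j-i}(c)$ both lie in $W_i$. Lemma \ref{lem:Prz} and (a) give $L^{-(j-i)}\lesssim r^\alpha$. Hence, for $r$ below a fixed number $r_1$,
\[
j-i\geq\frac{\alpha}{2\log L}\log\frac1r.
\]
The number of indices is then at most $\#\Cr\cdot(1+2A\alpha^{-1}\log L)$. If $r\geq r_1$, then $n$ itself is bounded.

Finally we prove (c). Choose conformal maps $\phi\colon B(x,2r)\to\D$ and $\psi\colon\D\to V_{2r}$ with $\phi(x)=0$ and $\psi(0)=w$. Then $b=\phi\circ f^n\circ\psi$ is a Blaschke product of degree at most $D$ with $b(0)=0$. The map $\phi$ sends $B(x,t)$ onto $\{|\zeta|<\tau\}$, where $\tau=\tan(t/2)/\tan r$. Thus $\tau\simeq t/r$ and $\tau\leq1/2$.

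The set $G_t=\psi^{-1}(V_t)$ is the component of $\{|b|<\tau\}$ containing $0$. By the Schwarz lemma it contains $\{|\zeta|<\tau\}$. At each point of $G_t$, some M\"obius factor of $b$ has modulus less than $\tau^{1/D}\leq2^{-1/D}$. So $G_t$ is covered by at most $D$ hyperbolic disks of radius $O(\tau^{1/D})$. Since $G_t$ is connected, its hyperbolic diameter is $O(\tau^{1/D})$, with a constant depending only on $D$.

In particular, $G_r\subset\{|\zeta|\leq q\}$ for some $q=q(D)<1$. On this disk, Koebe's theorem shows that $\psi$ multiplies Euclidean distances by a factor comparable to $|\psi'(0)|$. Therefore $\diam V_r\simeq|\psi'(0)|$ and $\diam V_t\lesssim\tau^{1/D}|\psi'(0)|$. By the one-quarter theorem, $V_t$ contains a ball about $w$ of radius comparable to $\tau|\psi'(0)|$. This proves (c).
\end{proof}

From now on, implicit constants may depend on the chosen value of $\delta$.

\section{Postcritical sets and admissible metrics}\label{sec:adm}

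We first record the restriction that an expanding metric places on periodic points.

\begin{lemma}\label{lem:nec}
If $f$ is expanding with rate $\lambda$ with respect to a conformal metric $\rho$, then $\lambda\leq\lambda(f)$. In particular, $f$ is TCE.
\end{lemma}

\begin{proof}
Let $z$ be a repelling periodic point of period $m$, and let $M=|(f^m)'(z)|$. Let $g$ be the local inverse of $f^m$ that fixes $z$. Choose $y\in J$ with $\rho(y)<\infty$, so close to $z$ that it lies in a linearizing neighborhood for $g$. Then $|(g^k)'(y)|\simeq M^{-k}$, and \eqref{eq:exp} gives
\[
0<\min_J\rho\leq\rho(g^k(y))\lesssim\lambda^{-mk}M^k\rho(y)
\]
for all $k$. Hence $M\geq\lambda^m$. The last assertion follows from Theorem \ref{thm:PRS}.
\end{proof}

The next lemma is proved by pulling back a hole of definite size with the conformal elevator. The same technique is applied to Fatou components in \cite{PR} and \cite[Section 4]{Nt}.

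\begin{lemma}\label{lem:porous}
\leavevmode
\begin{enumerate}[label=\textup{(\alph*)}]
\item If $f$ is TCE and $P\neq J$, then $P$ has area zero.
\item If $f$ is semi-hyperbolic, then $P$ is porous in $J$.
\end{enumerate}
\end{lemma}

\begin{proof}
In both cases $P$ is nowhere dense in $J$; in (b) this holds because $P(c)\neq J$ for each $c\in\Cr$. Let $D$ be as in the definition of TCE, and take $2\delta$ smaller than the radius in that definition. By compactness there is $t_0\in(0,\delta/2)$ such that every ball of radius $\delta/4$ centered on $J$ contains a point $y'\in J$ with $B(y',t_0)\cap P=\emptyset$.

Fix $x\in J$. Let $V^n_t$ be the pullback of order $n$ of $B(f^n(x),t)$ containing $x$, and set $s_n=\diam V^n_\delta$. Then $s_n\to0$. Call $n$ \textit{good} if $f^n$ has degree at most $D$ on $V^n_{2\delta}$. We claim that for each good $n$ there is $y\in J$ with
\begin{equation}\label{eq:hole}
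|y-x|\leq s_n\quad\text{and}\quad\dist(y,P)\gtrsim s_n.
\end{equation}

Take $y'\in B(f^n(x),\delta/4)$ as above, and take $y\in V^n_{\delta/4}$ with $f^n(y)=y'$. The pullback of $B(y',\delta)$ containing $y$ lies in $V^n_{2\delta}$. The pullback of $B(y',\delta/2)$ containing $y$ contains $V^n_{\delta/4}$, whose diameter is comparable to $s_n$ by Lemma \ref{lem:elevator}(c). Apply that lemma again, at $y$ and with $r=\delta/2$. It shows that the pullback of $B(y',t_0)$ containing $y$ contains a ball about $y$ of radius comparable to $s_n$. This pullback misses $P$, since $f(P)\subset P$. The claim follows.

Every $x\in J$ has infinitely many good times. By \eqref{eq:hole}, $P$ has no Lebesgue density points, and (a) is proved.

In (b), all times are good. Since $V^n_{\delta/L}\subset V^{n+1}_\delta$, Lemma \ref{lem:elevator}(c) gives $s_{n+1}\gtrsim s_n$. Also $s_0\geq\delta$. Thus, for $r\leq\delta$, the first $n$ with $s_n<r$ satisfies $s_n\gtrsim r$, and \eqref{eq:hole} gives porosity.
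\end{proof}

Suppose now that $f$ is semi-hyperbolic. We define an analogue of the ramification function of an orbifold. A \textit{chain} is a sequence $c_1,\dots,c_q\in\Cr$ with $c_{i+1}\in P(c_i)$ for $i<q$. Its terms are distinct, because $P(c_{i+1})\subset P(c_i)$ and $c\notin P(c)$ for $c\in\Cr$. Write $\deg(f,z)$ for the local degree of $f$ at $z$. For $z\in P$ set
\[
\nu(z)=\max\Bigl\{\prod_{i=1}^q\deg(f,c_i): c_1,\dots,c_q\text{ is a chain and }z\in P(c_q)\Bigr\},
\]
and set $\nu=1$ on $J\setminus P$. Then
\begin{equation}\label{eq:nu}
\nu(f(z))\geq\deg(f,z)\,\nu(z),\qquad z\in J.
\end{equation}
For non-critical $z$ this follows from the forward invariance of the sets $P(c)$. For $z\in\Cr$ one appends $z$ to the chain.

Let $1=\nu_0<\nu_1<\dots<\nu_m$ be the values of $\nu$, and define
\begin{equation}\label{eq:rhostar}
Q_k=\{\nu\geq\nu_k\},\qquad
\gamma_k=\frac1{\nu_{k-1}}-\frac1{\nu_k},\qquad
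\rho_*(z)=\prod_{k=1}^m\dist(z,Q_k)^{-\gamma_k}.
\end{equation}
For $1\leq k\leq m$, the set $Q_k$ is a finite union of sets $P(c)$, so it is compact and forward invariant. Moreover, $\gamma_1+\dots+\gamma_i=1-1/\nu_i$. By Lemma \ref{lem:porous}(b), the metric $\rho_*$ is admissible.

\begin{prop}\label{prop:star}
A semi-hyperbolic rational map is expanding with respect to $\rho_*$.
\end{prop}

\begin{proof}
Choose $\delta$ so small that, in addition, the following holds. If a pullback as in Lemma \ref{lem:elevator}(a) contains a critical point $c$ of local degree $\ell$, then each of its points $w$ satisfies
\[
|f(w)-f(c)|\simeq|w-c|^\ell,\qquad|f'(w)|\simeq|w-c|^{\ell-1},
\]
and $\dist(w,Q_k)\gtrsim1$ for all $k$ with $c\notin Q_k$. For $w\in J\setminus P$ and $s>0$ define
\[
H(w,s)=\frac1s\prod_{k=1}^m\max\Bigl\{1,\frac{s}{\dist(w,Q_k)}\Bigr\}^{\gamma_k}.
\]
Changing $s$ by a bounded factor changes $H(w,s)$ by a bounded factor. We also have
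\begin{equation}\label{eq:Hrho}
H(w,\delta)\simeq\rho_*(w)\quad\text{and}\quad\rho_*(w)\leq s^{1/\nu_m}H(w,s).
\end{equation}

Let $z=f^n(w)\in J\setminus P$, let $t\leq\delta$, and let $V$ be the pullback of order $n$ of $B(z,t)$ containing $w$. In each of the two cases below we find $s\in(0,\delta]$ such that
\begin{equation}\label{eq:block}
B(w,s)\subset V\quad\text{and}\quad H(w,s)\lesssim|(f^n)'(w)|\,H(z,t).
\end{equation}

\smallskip
\noindent\textit{Case 1: $f^n$ is univalent on $V$.} Set $\Delta=|(f^n)'(w)|$ and $s=\delta\kappa t/\Delta$. By \eqref{eq:Koebe}, we have $s\leq\delta$ and $B(w,s)\subset V$. If $\dist(w,Q_k)<s$, then \eqref{eq:Koebe} and the forward invariance of $Q_k$ give $\dist(z,Q_k)\lesssim\Delta\dist(w,Q_k)$. Hence $s/\dist(w,Q_k)\lesssim t/\dist(z,Q_k)$ for these $k$, and \eqref{eq:block} follows.

\smallskip
\noindent\textit{Case 2: $n=1$ and $V$ contains a critical point $c$.} Let $\ell=\deg(f,c)$, $\eta=|w-c|$ and $\sigma=t^{1/\ell}$. Since $|z-f(c)|<t$, we have $\eta\lesssim\sigma$. Thus $|f'|\lesssim\sigma^{\ell-1}$ on $B(w,\sigma)$. If $s$ is a small fixed multiple of $\sigma$, then $s\leq\delta$ and $B(w,s)\subset V$.

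Write $\nu(c)=\nu_i$, $\nu(f(c))=\nu_j$ and $d_k=\dist(w,Q_k)$. For $k>i$ we have $d_k\gtrsim1$, and for $k\leq i$ we have $d_k\leq\eta$. Hence
\[
H(w,s)\lesssim\frac1\sigma\prod_{k\leq i}\Bigl(\frac\sigma{d_k}\Bigr)^{\gamma_k}.
\]
For $k\leq i$, forward invariance and the bound $|f'|\lesssim\eta^{\ell-1}$ on $\overline B(c,2\eta)$ give $\dist(z,Q_k)\lesssim\eta^{\ell-1}d_k$. For $i<k\leq j$ we have $\dist(z,Q_k)\leq|z-f(c)|\lesssim\eta^\ell$. Therefore
\begin{align*}
|f'(w)|\,H(z,t)
&\gtrsim\frac{\eta^{\ell-1}}{\sigma^\ell}
\prod_{k\leq i}\Bigl(\frac{\sigma^\ell}{\eta^{\ell-1}d_k}\Bigr)^{\gamma_k}
\prod_{i<k\leq j}\Bigl(\frac\sigma\eta\Bigr)^{\ell\gamma_k}\\
&=\Bigl(\frac\sigma\eta\Bigr)^{1/\nu_i-\ell/\nu_j}\,
\frac1\sigma\prod_{k\leq i}\Bigl(\frac\sigma{d_k}\Bigr)^{\gamma_k}.
\end{align*}
The exponent $1/\nu_i-\ell/\nu_j$ is non-negative by \eqref{eq:nu}, and $\sigma/\eta\gtrsim1$. This proves \eqref{eq:block}.

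\smallskip
Now let $z=f^n(w)\in J\setminus P$ be arbitrary. Set $z_i=f^{n-i}(w)$, and let $W_i$ be the pullback of order $i$ of $B(z,\delta)$ containing $z_i$. By Ma\~n\'e's theorem, only a bounded number of the maps $f\colon W_i\to W_{i-1}$ fail to be univalent. We can thus divide the steps from $0$ to $n$ into a bounded number of blocks, each of which is a single step or consists of univalent steps.

Starting from $t_0=\delta$, we choose radii $t_i\leq\delta$ at the ends of the blocks so that $B(z_i,t_i)\subset W_i$. The pullback of $B(z_i,t_i)$ along the next block falls under Case 1 or Case 2, and \eqref{eq:block} provides the next radius. Multiplying the resulting inequalities, we obtain
\[
H(w,t_n)\lesssim|(f^n)'(w)|\,H(z,\delta).
\]
Since $t_n\leq\diam W_n\lesssim\mu^{-n}$, it follows from \eqref{eq:Hrho} that
\[
\rho_*(w)\lesssim\mu^{-n/\nu_m}|(f^n)'(w)|\,\rho_*(z).\qedhere
\]
\end{proof}

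\begin{proof}[Proof of Theorem \ref{thm:semi}]
One direction is Proposition \ref{prop:star}. Conversely, suppose that $f$ is expanding with respect to a metric $\rho$ as in \eqref{eq:adm}. By Lemma \ref{lem:nec}, $f$ is TCE, so it has no parabolic cycles. For $z\in J$ set
\[
a(z)=1-\sum_{k:\,z\in Q_k}\gamma_k>0.
\]
We claim that
\begin{equation}\label{eq:a}
a(z)\geq\deg(f,z)\,a(f(z)).
\end{equation}

There are points $y\in J\setminus\{f(z)\}$, arbitrarily close to $f(z)$, with
\[
\rho(y)\lesssim|y-f(z)|^{a(f(z))-1}.
\]
This follows from porosity if $f(z)\in\bigcup Q_k$. Otherwise it holds because $J$ has no isolated points. Let $\ell=\deg(f,z)$, and let $w\in J$ be a preimage of $y$ near $z$. Then $|y-f(z)|\simeq|w-z|^\ell$ and $|f'(w)|\simeq|w-z|^{\ell-1}$. By \eqref{eq:adm} and \eqref{eq:exp},
\[
|w-z|^{a(z)-1}\lesssim\rho(w)\lesssim|f'(w)|\,\rho(y)\lesssim|w-z|^{\ell a(f(z))-1},
\]
with constants depending on $z$. Letting $y\to f(z)$ gives \eqref{eq:a}.

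If $c\in\Cr$, then \eqref{eq:a} shows that $a(f^n(c))\leq a(c)/2$ for all $n\geq1$. Since the sets $Q_k$ are closed, we have $a\geq a(c)$ near $c$. Hence $c\notin P(c)$.
\end{proof}

\begin{remark}\label{rem}
Suppose that $f$ is semi-hyperbolic and that $P$ contains a critical point. For a metric comparable to $\dist(z,P)^{-\gamma_1}$ with $0<\gamma_1<1$, the function $a$ is constant on $P$, which is incompatible with \eqref{eq:a}. So at least two sets are needed in \eqref{eq:adm}.
\end{remark}

\section{Diameters of pullbacks and expanding metrics}\label{sec:metric}

Let $f$ be TCE and let $1<\lambda<\lambda(f)$. Fix numbers
\[
\lambda<\lambda_0<\lambda_1<\mu<\lambda(f),\qquad\theta=\lambda_0/\lambda_1<1,
\]
and let $\delta$ and $N$ be as in Lemma \ref{lem:elevator}. For $x\in N$ and $0<r\leq\delta$ define
\[
\Psi(x,r)=\sup\{\lambda_1^n\diam W: n\geq0,\ W\text{ is a pullback of order $n$ of }B(x,r)\}.
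\]
Taking $n=0$ and using Lemma \ref{lem:elevator}(a), we see that $r\leq\Psi(x,r)\lesssim r^\alpha$. The degrees of the pullbacks in this supremum need not be bounded. Nevertheless, $\Psi$ scales as it would if they were.

\begin{lemma}\label{lem:Psi}
There is $\gamma\in(0,1)$ such that, for $x\in N$ and $0<t\leq r\leq\delta$,
\[
\frac tr\,\Psi(x,r)\lesssim\Psi(x,t)\lesssim\Bigl(\frac tr\Bigr)^\gamma\Psi(x,r).
\]
\end{lemma}

\begin{proof}
Let $A=1/\log(\mu/\lambda_1)$, let $D=D(A)$ be given by Lemma \ref{lem:elevator}(b), and set $\gamma=\min\{\alpha,1/D\}$. Every pullback of $B(x,t)$ or of $B(x,r)$ contains a preimage $w$ of $x$. It therefore has the form $V_t$ or $V_r$, in the notation of Lemma \ref{lem:elevator}(c).

If $n\leq A\log(1/r)$, then parts (b) and (c) of that lemma give
\[
\frac tr\diam V_r\lesssim\diam V_t\lesssim\Bigl(\frac tr\Bigr)^{1/D}\diam V_r.
\]
If $n>A\log(1/r)$, then $(\lambda_1/\mu)^n<r$, and part (a) gives
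\[
\lambda_1^n\diam V_t\lesssim rt^\alpha\leq\Bigl(\frac tr\Bigr)^\alpha\Psi(x,r),
\qquad
\lambda_1^n\diam V_r\lesssim r\leq\frac rt\,\Psi(x,t).
\]
Taking suprema over $n$ and $w$ proves both inequalities.
\end{proof}

Set $\beta=1-\gamma$. For $x\in N$ define $R(x,t)=\Psi(x,t)/t$ if $0<t\leq\delta$, and $R(x,t)=R(x,\delta)$ if $t>\delta$.

\begin{lemma}\label{lem:R}
Let $x,y,z,w\in N$.
\begin{enumerate}[label=\textup{(\alph*)}]
\item $R(x,t)\geq1$ for all $t>0$, and $R(x,t)\lesssim1$ for $t\geq\delta$.
\item $R(x,r)\lesssim R(x,t)\lesssim(r/t)^\beta R(x,r)$ for $0<t\leq r$.
\item $R(x,t)\simeq R(y,t)$ if $|x-y|\leq t$.
\item Suppose that $t\leq\delta$ and that $g$ is a branch of $f^{-n}$ on $B(z,t)$ with $g(z)=w$. If $\Delta=|(f^n)'(w)|$, then
\[
R(w,t/\Delta)\lesssim\lambda_1^{-n}\Delta\,R(z,t).
\]
\end{enumerate}
\end{lemma}

\begin{proof}
Parts (a) and (b) follow from the bounds on $\Psi$ and Lemma \ref{lem:Psi}.

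In (c), both sides are comparable to $1$ if $2t>\delta$. Otherwise $B(y,t)\subset B(x,2t)$ gives $R(y,t)\leq2R(x,2t)\lesssim R(x,t)$, and the roles of $x$ and $y$ can be exchanged.

For (d), set $s=\delta\kappa t/\Delta$. By \eqref{eq:Koebe}, we have $s\leq\delta$ and $f^n(B(w,s))\subset B(z,t)$. So every pullback of order $k$ of $B(w,s)$ lies in a pullback of order $k+n$ of $B(z,t)$. This gives $\lambda_1^n\Psi(w,s)\leq\Psi(z,t)$. Dividing by $s$ and using (b), we obtain (d).
\end{proof}

We now replace $R(x,\cdot)$ by its piecewise linear interpolation at the points $2^k$, $k\in\mathbb Z$. By Lemma \ref{lem:R}(b) this changes $R$ by a bounded factor, so the lemma remains valid, and $R$ becomes continuous in $t$.

Let $v=f^j(c)$ with $c\in\Cr$ and $j\geq1$. The pullback of order $j$ of $B(v,t)$ containing $c$ has diameter at least a constant multiple of $\sqrt t$, where the constant depends on $j$. Hence $R(v,t)\to\infty$ as $t\to0$, and we set $R(v,0)=\infty$. Define
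\begin{equation}\label{eq:rho0}
\rho_0(z)=1+\sum_{c\in\Cr}\sum_{j=1}^\infty\theta^j\,R\bigl(f^j(c),|z-f^j(c)|\bigr),\qquad z\in\widehat\C.
\end{equation}

This function is lower semicontinuous. Since $R(v,t)\lesssim t^{-\beta}$ for $t\leq\pi$, it is finite and continuous on $\widehat\C\setminus P$. The same bound shows that $\rho_0(z)<\infty$, unless $z$ is one of the points $f^j(c)$ or $|z-f^j(c)|<\theta^j$ for infinitely many pairs $(c,j)$. These exceptional points form a set of Hausdorff dimension zero. On the other hand, $J$ has positive dimension \cite{Ga}. So does each non-empty relatively open subset of $J$, since an iterate of $f$ maps it onto $J$. Thus $\rho_0$ is finite on a dense subset of $J$, and it is a conformal metric.

Let $U$ be the union of all pullbacks of the balls $B(x,\varepsilon)$, $x\in J$. It is an open neighborhood of $J$ with $f^{-1}(U)\subset U$. By Lemma \ref{lem:elevator}(a), we can fix $\varepsilon>0$ so small that $U\subset N$.

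\begin{prop}\label{prop:exp}
If $z\in U$, $\rho_0(z)<\infty$ and $f^n(w)=z$, then $z$ is not a critical value of $f^n$ and
\[
\rho_0(w)\lesssim\lambda_0^{-n}|(f^n)'(w)|\,\rho_0(z).
\]
\end{prop}

\begin{proof}
Since $\rho_0(z)<\infty$, the point $z$ is none of the points $f^j(c)$. Let $t>0$ be the minimum of $\delta$ and the distances $|z-f^j(c)|$, where $c\in\Cr$ and $1\leq j\leq n$. The ball $B(z,t)$ also misses $E$, so it contains no critical value of $f^n$. Let $g$ be the branch of $f^{-n}$ on this ball with $g(z)=w$. Set $\Delta=|(f^n)'(w)|$ and $s=t/\Delta$.

If $t=\delta$, then $R(z,t)\lesssim1$. Otherwise $t=|z-f^j(c)|$ for some $c$ and some $j\leq n$, and Lemma \ref{lem:R}(c) gives $R(z,t)\lesssim R(f^j(c),t)\leq\theta^{-j}\rho_0(z)$. In both cases $R(z,t)\lesssim\theta^{-n}\rho_0(z)$. By Lemma \ref{lem:R}(d),
\begin{equation}\label{eq:far}
1\leq R(w,s)\lesssim\lambda_0^{-n}\Delta\,\rho_0(z).
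\end{equation}

Consider the term of $\rho_0(w)$ that corresponds to $v=f^j(c)$, and let $u=|w-v|$. If $u\geq\kappa s$, then Lemma \ref{lem:R}(b) and (c) give
\[
R(v,u)\simeq R(w,u)\lesssim R(w,s).
\]
Since $\sum\theta^j<\infty$, these terms and the constant term of \eqref{eq:rho0} have sum $O(R(w,s))$. This is controlled by \eqref{eq:far}.

If $u<\kappa s$, then $v\in g(B(z,t/2))$ by \eqref{eq:Koebe}. Thus $v=g(v')$, where $v'=f^{j+n}(c)$. The distance $u'=|z-v'|$ satisfies $0<u'<t/2$ and $u\simeq u'/\Delta$. We apply Lemma \ref{lem:R}(d) with $u'$ in place of $t$, together with parts (b) and (c), and get
\[
R(v,u)\simeq R(w,u'/\Delta)\lesssim\lambda_1^{-n}\Delta\,R(z,u')\simeq\lambda_1^{-n}\Delta\,R(v',u').
\]
Since $\theta^j\lambda_1^{-n}=\theta^{j+n}\lambda_0^{-n}$, this can be written as
\[
\theta^jR(v,u)\lesssim\lambda_0^{-n}\Delta\cdot\theta^{j+n}R\bigl(f^{j+n}(c),|z-f^{j+n}(c)|\bigr).
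\]
Distinct pairs $(c,j)$ give distinct terms of $\rho_0(z)$ on the right. Summing over them completes the proof.
\end{proof}

We next estimate the averages of $\rho_0$ and the distance that it defines.

\begin{prop}\label{prop:geom}
Let $2<p<2/\beta$. Every conformal metric $\rho$ with $\rho_0\leq\rho\lesssim\rho_0$ satisfies parts \textup{(b)} and \textup{(c)} of Theorem \ref{thm:main}.
\end{prop}

\begin{proof}
For a ball $B=B(x,r)$ with $r\leq\pi$, set
\[
M(x,r)=1+\sum_{c\in\Cr}\sum_{j=1}^\infty\theta^j\,R\bigl(f^j(c),|x-f^j(c)|+r\bigr).
\]
Let $v=f^j(c)$ and $h=|x-v|+r$. For $z\in B$ we have $|z-v|\leq h\leq|z-v|+2r$. By Lemma \ref{lem:R}(b),
\begin{equation}\label{eq:cone}
R(v,h)\lesssim R(v,|z-v|)\lesssim\Bigl(1+\frac r{|z-v|}\Bigr)^\beta R(v,h).
\end{equation}
The first inequality gives $M(x,r)\lesssim\inf_B\rho$. Since $p\beta<2$, the average of $(1+r/|z-v|)^{p\beta}$ over $B$ is bounded independently of $v$ and $B$. The second inequality and Minkowski's inequality now give
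\[
\Bigl(\frac1{\area B}\int_B\rho^p\Bigr)^{1/p}\lesssim M(x,r).
\]
This proves (b).

Let $r=|x-y|$. Every curve from $x$ to $y$ has length at least $r$ inside $B$, so $d_\rho(x,y)\gtrsim rM(x,r)$. Since $\beta<1$, the integral of $(1+r/|z-v|)^\beta$ along a shortest geodesic from $x$ to $y$ is $O(r)$, uniformly in $v$. Hence \eqref{eq:cone} gives the reverse inequality as well, and
\begin{equation}\label{eq:dist}
d_\rho(x,y)\simeq|x-y|\,M(x,|x-y|).
\end{equation}
By Lemma \ref{lem:R}(a) and (b), we have $M(x,\pi)\lesssim1$ and
\[
M(x,r)\lesssim M(x,t)\lesssim(r/t)^\beta M(x,r),\qquad 0<t\leq r\leq\pi.
\]
Together with \eqref{eq:dist} and $\rho\geq1$, these estimates give (c).
\end{proof}

We can now prove Theorem \ref{thm:main} and Corollary \ref{cor}.

\begin{proof}[Proof of Theorem \ref{thm:main}]
The necessity of the TCE condition and the bound on the rate are contained in Lemma \ref{lem:nec}. Suppose that $f$ is TCE. It remains to obtain expansion in a single step, which we do by the standard construction of an adapted metric.

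For $z\in U$ with $\rho_0(z)<\infty$, set
\[
\rho_1(z)=\sup\Bigl\{\frac{\lambda^n\rho_0(w)}{|(f^n)'(w)|}:n\geq0,\ f^n(w)=z\Bigr\},
\]
and set $\rho_1=\infty$ at the other points of $U$. By Proposition \ref{prop:exp}, the terms of order $n$ are $O((\lambda/\lambda_0)^n\rho_0(z))$. Hence $\rho_0\leq\rho_1\lesssim\rho_0$, and the supremum may be restricted to $n\leq n_0$ for a fixed $n_0$.

Near a point where $\rho_0$ is finite, all branches of $f^{-n}$ with $n\leq n_0$ are defined. There $\rho_1$ is a maximum of finitely many lower semicontinuous functions. At the other points, lower semicontinuity follows from $\rho_1\geq\rho_0$. Since preimages of points outside $P$ lie outside $P$, the function $\rho_1$ is continuous on $U\setminus P$.

Suppose that $f(z)\in U$ and $\rho_1(f(z))<\infty$. Then $z\in U$, and Proposition \ref{prop:exp} shows that $f'(z)\neq0$ and $\rho_0(z)<\infty$. Each preimage of $z$ of order $n$ is a preimage of $f(z)$ of order $n+1$. Therefore
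\[
\lambda\rho_1(z)\leq|f'(z)|\,\rho_1(f(z)).
\]

Choose a continuous function $\chi\colon\widehat\C\to[0,1]$, with compact support in $U$, that equals $1$ near $J$. Set $\rho=\chi\rho_1+(1-\chi)\rho_0$, omitting a term wherever its coefficient vanishes. Then $\rho$ is a conformal metric that is finite and continuous outside $P$, and it satisfies (a). Since $\rho_0\leq\rho\lesssim\rho_0$, Proposition \ref{prop:geom} gives (b) and (c). Iterating (a) gives \eqref{eq:exp} with $C=1$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor}]
Suppose that $f$ is expanding with respect to a continuous conformal metric $\rho$. By Lemma \ref{lem:nec}, $f$ is TCE. If $\rho(f^j(c))$ were finite for some $c\in\Cr$ and $j\geq1$, then \eqref{eq:exp} would give $\rho(c)=0$. By continuity, $\rho=\infty$ on $P$, so $P\neq J$.

Conversely, suppose that $f$ is TCE and $P\neq J$. Let $\rho$, $\lambda$ and $p$ be as in Theorem \ref{thm:main}. If $P=\emptyset$, then $\rho$ is already continuous. Otherwise, $P$ has area zero by Lemma \ref{lem:porous}(a). Since $\rho\in L^p$, we can choose $t_k>0$, $k\geq0$, such that $t_{k+1}\leq t_k/L$ and
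\[
\int_{\{\dist(\cdot,P)<t_k\}}\rho^p\leq\lambda^{-kp}.
\]
Define $\varphi$ by setting $\varphi=1$ on $[t_0,\infty)$, $\varphi(t_k)=\lambda^{k/2}$ and $\varphi(0)=\infty$, and by letting $\log\varphi$ be an affine function of $\log t$ on each interval $[t_{k+1},t_k]$. Then $\varphi$ is continuous and non-increasing, and $\varphi(t)\leq\lambda^{1/2}\varphi(Lt)$. Set
\[
\tilde\rho(z)=\rho(z)\,\varphi(\dist(z,P)).
\]

Since $\rho\geq1$ and $\rho$ is continuous outside $P$, the function $\tilde\rho\colon\widehat\C\to[1,\infty]$ is continuous. It is finite on the dense subset $J\setminus P$ of $J$. We have $\dist(f(z),P)\leq L\dist(z,P)$, so Theorem \ref{thm:main}(a) shows that $f$ is expanding with respect to $\tilde\rho$, with rate $\lambda^{1/2}$. Moreover,
\[
\int\tilde\rho^{\,p}\leq\int\rho^p+\sum_{k\geq0}\lambda^{(k+1)p/2}\lambda^{-kp}<\infty.
\]

The H\"older bound now follows from Morrey's argument. Let $r=|x-y|\leq1/2$. Join $x$ to $y$ by two geodesic segments through a point $u\in B(x,r)$, and average the $\tilde\rho$-length of this path over $u$. Polar coordinates and H\"older's inequality give
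\[
d_{\tilde\rho}(x,y)\lesssim\int_{B(x,3r)}\tilde\rho(z)\Bigl(\frac1{|z-x|}+\frac1{|z-y|}\Bigr)\,d\!\area(z)\lesssim\|\tilde\rho\|_{L^p}\,r^{1-2/p}.
\]
Larger distances are handled by the triangle inequality. Since $\tilde\rho\geq1$, we also have $d_{\tilde\rho}(x,y)\geq|x-y|$.
\end{proof}

\end{document}
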